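# Choquard inequalities in exterior domains: sharp criteria for general potentials, and the homogeneous case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for $-\Delta u+Vu\ge (I_\alpha*u^p)u^q$ to have a positive solution in an exterior domain, and we find the optimal decay of solutions. The potential need not be radial or close to a power. For $q>1$ it is an arbitrary continuous function. We also settle the threshold case and the optimal decay in the homogeneous problem $p+q=1$, which Moroz and Van Schaftingen left open.

## 1. Introduction and results

Let $N\ge2$, $0<\alpha<N$, $p>0$, $q\in\mathbb R$ and $\rho>0$. Put $\Omega=\Omega_\rho=\{|x|>\rho\}$, let $V\in C(\overline\Omega)$, and set $L=-\Delta+V$. Write
$$If(x)=\int_\Omega I_\alpha(x-y)f(y)\,dy,\qquad I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\,|x|^{\alpha-N}.$$
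We study
$$Lu\ge I(u^p)\,u^q\quad\text{in }\Omega.\tag{C}$$
A *solution* is an a.e. positive $u\in L^1_{\rm loc}(\Omega)$ such that $\int_\Omega u^p|x|^{\alpha-N}<\infty$, the right side of (C) is locally integrable, and (C) holds in distributions. These are exactly the nontrivial nonnegative supersolutions of [MV], by [MV, §3].

### Previous results

Moroz and Van Schaftingen [MV] determined solvability and optimal decay for pure powers $V=c|x|^{-\gamma}$, including $V=0$ and subcritical Hardy potentials. They remark that their results extend to potentials whose fundamental solution decays like that of one of these models.

Their results are incomplete when $p+q=1$ and $V=\kappa|x|^b$. Let
$$\sigma_*=2^{-\alpha}\,\Gamma(\tfrac{N-\alpha}4)^2\big/\,\Gamma(\tfrac{N+\alpha}4)^2 .$$
They prove nonexistence if $b<\alpha$, or if $b=\alpha$ and $\kappa<\sigma_*$. They prove existence for large $\rho$ if $b>\alpha$, or if $b=\alpha$ and $\kappa>\sigma_*$. At $\kappa=\sigma_*$ their construction works only when $|x|^{-(N+\alpha)/(2p)}$ is superharmonic. They pose the description of existence and optimal decay in this regime as an open problem.

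Later work treats quasilinear operators [GKS1, GKS2], cones [GY], higher-order and fractional operators [GLMM], and double phase operators [G]. In those papers the potential is zero or an exact Hardy potential, possibly the critical one. I know of no earlier criterion for general potentials and no solution of the open problem.

### Notation

The constants in $\lesssim$ and $\asymp$ do not depend on the point, but may depend on the functions involved. A positive function $f$ is *moderate* if $f(x)\asymp f(y)$ whenever $|x|\le|y|\le2|x|$.

We call $U$ the *optimal profile* if every solution satisfies $u\gtrsim U$ on $\Omega_{2\rho}$ and some solution satisfies $u\asymp U$ there.

Throughout we assume:
$$L\text{ has a supersolution that is continuous and positive on }\overline\Omega.\tag{1}$$
This holds for all $\rho$ if $V\ge-\frac{(N-2)^2}{4|x|^2}$. It is also necessary, up to enlarging $\rho$. Indeed, if (C) is solvable in $\Omega_{\rho'}$, then $Lu=0$ has a positive solution there [A], so (1) holds for every $\rho>\rho'$.

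Let $G$ be the minimal Dirichlet Green operator of $L$ in $\Omega$. Let $h$ be the minimal positive solution of $Lh=0$ with $h=1$ on $\partial\Omega$. Let $H_0$ be a positive solution of $LH_0=0$ vanishing on $\partial\Omega$, and put $H=h+H_0$. All of these are obtained by exhausting $\Omega$ with annuli. For radial $V$ we take
$$H_0=t\,h,\qquad t(x)=\int_\rho^{|x|}r^{1-N}h(r)^{-2}\,dr .$$

### New results

**Theorem 1.** *Let $q>1$. Then (C) is solvable if and only if*
$$G\big(I(h^p)h^q\big)\lesssim h\quad\text{in }\Omega,\tag{2}$$
*and the optimal profile is then $h$. If $V$ is radial, or if $|V|\lesssim|x|^{-2}$, then (2) is equivalent to*
$$\int_\Omega H\,h^q\,I(h^p)<\infty.\tag{3}$$

**Theorem 2.** *Let $q\le1$, and suppose that $|x|^2V(x)\to\nu^2-(\frac{N-2}2)^2$ as $|x|\to\infty$, where $\nu\ge0$. Put $\tau=\frac{N-2}2+\nu$.*

*(a) If $(q,\alpha)\ne(1,N-2)$, then (C) is solvable if and only if all of the following hold:*
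$$\text{(i) } p(N-\alpha-2)>N(1-q),\qquad \text{(ii) }\int_\Omega hH^q|x|^{\alpha-N}<\infty,\qquad\text{(iii) }\int_\Omega Hh^{p+q}|x|^\alpha<\infty .$$
*For $q=1$ the optimal profile is $h$. For $q<1$ it is the function $U$ given by*
$$U^{1-q}=h^{1-q}\Big(1+\int_{\rho<|y|<|x|}Hh^q|y|^{\alpha-N}dy\Big)+H^{1-q}\int_{|y|>|x|}hH^q|y|^{\alpha-N}dy .$$

*(b) If $(q,\alpha)=(1,N-2)$, then (C) is solvable if and only if $\nu>0$ and $p\tau>N$. In that case every solution is $\gtrsim|x|^{-\tau+\delta}$ on $\Omega_{2\rho}$ for some $\delta>0$, and for every small $\delta>0$ some solution is $\asymp|x|^{-\tau+\delta}$.*

No rate of convergence is assumed. A limit below $-(\frac{N-2}2)^2$ is excluded by (1), because Hardy's constant is sharp.

**Theorem 3.** *Suppose that $|x|^2V(x)\to\infty$ and that $m:=|x|^{-2}+V_+$ is moderate. For $q<1$ put $P=p/(1-q)$.*

*(a) If $q>1$, then (C) is solvable.*

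*(b) If $q=1$, then (C) is solvable if and only if $m\gtrsim|x|^{\alpha-N}$. In that case let $h_\varepsilon$ be the function $h$ for the potential $V-\varepsilon|x|^{\alpha-N}$. Every solution is $\gtrsim h_\varepsilon$ on $\Omega_{2\rho}$ for some $\varepsilon>0$, and for every small $\varepsilon>0$ a multiple of $h_\varepsilon$ is a solution.*

*(c) If $q<1<p+q$, then (C) is solvable if and only if $\int_\Omega(|x|^{\alpha-N}/m)^P<\infty$. The optimal profile is $(|x|^{\alpha-N}/m)^{1/(1-q)}$.*

*(d) If $p+q<1$, then (C) is solvable if and only if $\int_\Omega|x|^{\alpha-N}m^{-P}<\infty$. The optimal profile is $(|x|^{\alpha-N}\Phi/m)^{1/(1-q)}$, where*
$$\Phi(x)^{1-P}=1+\int_\Omega\min(|x|,|y|)^{(N-\alpha)(1-P)}\,|y|^{\alpha-N}m(y)^{-P}dy .$$

For the homogeneous case, recall from [MV, §7.4] that for $\alpha<\beta<N$,
$$\int_{\mathbb R^N}I_\alpha(x-y)|y|^{-\beta}dy=\sigma(\beta)|x|^{\alpha-\beta},\qquad \sigma(\beta)=2^{-\alpha}\frac{\Gamma(\frac{\beta-\alpha}2)\Gamma(\frac{N-\beta}2)}{\Gamma(\frac{N-\beta+\alpha}2)\Gamma(\frac\beta2)}.\tag{4}$$
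On $[\frac{N+\alpha}2,N)$ the function $\sigma$ increases strictly from $\sigma_*$ to $\infty$. For $b\ge\alpha$ put
$$\mathcal N_b=\sup\Big\{\int\varphi\,(I_\alpha*\varphi):\ \varphi\in C_c^\infty(\Omega_1),\ \int|x|^b\varphi^2=1\Big\}.$$
The sharp Stein–Weiss inequality [He] and dilation give $\mathcal N_b\le\mathcal N_\alpha=\sigma_*$.

**Theorem 4.** *Let $p+q=1$ and $V=\kappa|x|^b$, with $\kappa>0$ and $b\ge\alpha$.*

*(a) For every $\rho>0$ there is $\Lambda(\rho)\in(0,\infty)$ such that (C) is solvable if and only if $\kappa\ge\Lambda(\rho)$. The function $\Lambda$ is nonincreasing, and $\rho^{b-\alpha}\Lambda(\rho)\to\mathcal N_b$ as $\rho\to\infty$.*

*(b) Let $b=\alpha$. For every $p>0$, $\Lambda(\rho)=\sigma_*$ for all large $\rho$. If $p\ge1$, then $\Lambda(\rho)=\sigma_*$ for all $\rho$.*

*(c) For fixed $\rho$, $\Lambda(\rho)\to\infty$ as $p\to0$.*

*(d) Whenever (C) is solvable, the optimal profile is $|x|^{-\beta/p}$. If $b>\alpha$, then $\beta=N-\alpha+b$. If $b=\alpha$, then $\beta$ is the root of $\sigma(\beta)=\kappa$ in $[\frac{N+\alpha}2,N)$.*

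For $b>\alpha$ and large $\rho$, the rate in (d) is already in [MV, §7]. For $b=\alpha$, the lower bound in [MV] is $|x|^{-N/p}$, and (d) shows that it is never attained. An existence proposition in the arXiv version of [MV] lists that rate, but the function constructed there is $|x|^{-(N+\alpha)/(2p)}$.

### Comparison with the power case

For $V=0$ and $N\ge3$ we have $h\asymp|x|^{2-N}$ and $H\asymp1$. Theorems 1 and 2 then reduce to [MV, Theorem 1]. The other power potentials are also special cases.

General potentials produce effects that powers do not. Let $N\ge3$, $\rho>1$, $a\ge0$ and $V=a/(|x|^2\log|x|)$. In the variable $\log|x|$ the radial equation is confluent hypergeometric, which gives
$$h\asymp|x|^{2-N}(\log|x|)^{-a/(N-2)},\qquad H\asymp(\log|x|)^{a/(N-2)}.$$
Consider the critical segment $p+q=\frac{N+\alpha}{N-2}$, $\frac\alpha{N-2}<p<\frac N{N-2}$. By Theorems 1 and 2, (C) is solvable there exactly when $a>(N-2)^2/(\alpha+2)$.

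For $q\le1$ we do not treat potentials for which $|x|^2V$ has no limit. Outside the cases in Theorem 4(b), we give no closed formula for $\Lambda(\rho)$.

Several ideas in the proofs have earlier sources. The concave substitution in Theorem 1 follows Brezis and Cabré [BC]; see also [KV]. Lemma 3 is an integral form of classical ODE criteria of Atkinson, Belohorec and Taliaferro, and its two-sided bound is modelled on Cao and Verbitsky [CV]. The use of Harnack's inequality on annuli follows Pinchover [P].

## 2. Tools

We use the following standard linear facts; see [A], [GT, Ch. 8] and [MV, App. B].

**(L1)** A positive supersolution of $L$ agrees a.e. with its essential lower limit. This representative is lower semicontinuous and everywhere positive, and we always use it. It satisfies the weak Harnack inequality. If $|V|\lesssim|x|^{-2}$, the Harnack constants are uniform on dyadic annuli in $\Omega_{2\rho}$.

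**(L2)** By (1), the maximum principle holds on bounded subdomains. Exhaustion gives the following.

- If $u\ge0$ and $Lu\ge f\ge0$, then $u\ge Gf$.
- If a positive supersolution satisfies $u\ge ch$ on $\{|x|=R\}$, then it does so on $\Omega_R$. In particular $u\gtrsim h$ on $\Omega_{2\rho}$.
- If $f\ge0$ is bounded and vanishes on $\Omega_R$, then $Gf$ is continuous on $\overline\Omega$ and zero on $\partial\Omega$. A bound $Gf\le Ch$ on $\{|x|=R\}$ extends to $\Omega_R$. In particular $Gf\lesssim h$.

The ratio $H_0/h$ is unbounded. Otherwise $h-\varepsilon H_0$ would contradict the minimality of $h$.

If $p+q\neq1$ and $Lz\gtrsim I(z^p)z^q$, then a multiple of $z$ solves (C). We use this without comment.

For $f\ge0$, $f\not\equiv0$, put
$$Sf(x)=\int_\Omega\max(|x|,|y|)^{\alpha-N}f(y)\,dy .$$
When finite, $Sf$ is continuous, moderate and $\gtrsim|x|^{\alpha-N}$. Always $If\ge c(N,\alpha)Sf$. If $f$ is moderate, then $If\asymp Sf$, because the region $|x-y|<|x|/2$ contributes at most $C|x|^\alpha f(x)\lesssim Sf(x)$.

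**Lemma 1.** *Let $u_i>0$ and $Lu_i\ge f_i\ge0$, with $f_i\in L^1_{\rm loc}$, $i=1,2$.*

*(a) If $\Psi\in C^2[0,\infty)$ is bounded, increasing and concave with $\Psi(0)=0$, then $L\big(u_2\Psi(u_1/u_2)\big)\ge\Psi'(u_1/u_2)f_1$.*

*(b) $L\min(u_1,u_2)\ge\theta f_1+(1-\theta)f_2$, where $\theta=1,\frac12,0$ on $\{u_1<u_2\}$, $\{u_1=u_2\}$, $\{u_1>u_2\}$ respectively. Hence the minimum of two solutions of (C) is a solution.*

*Proof.* Let $F$ be $C^2$ and concave on $(0,\infty)^2$, with bounded nonnegative first derivatives. Mollify the $u_i$, apply the chain rule, and pass to the limit in $L^1_{\rm loc}$. This gives
$$-\Delta F(u_1,u_2)\ge\sum_i\partial_iF(u_1,u_2)\,(f_i-Vu_i).$$
For (a), take $F(a,b)=b\Psi(a/b)$ and use Euler's identity. For (b), take $F=\frac12\big(a+b-\sqrt{(a-b)^2+\varepsilon}\big)$ and let $\varepsilon\to0$. The last claim follows because $I(u^p)$ is monotone in $u$. ∎

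**Lemma 2.** *Suppose $Lu\ge Wu^q$ near $x_0$, with $W\ge0$ continuous. Let $\psi\in C^2$ satisfy $0<\psi\le u$ near $x_0$ and $\psi(x_0)=u(x_0)$. Then $L\psi\ge W\psi^q$ at $x_0$.*

*Proof.* Otherwise $L\psi\le W\psi^q-\varepsilon$ near $x_0$. Put $z=u-\psi\ge0$. Since $u^q-\psi^q\ge-Cz$, we get $-\Delta z+C'z\ge\varepsilon$ in a small ball around $x_0$. This forces $z(x_0)>0$, a contradiction. ∎

For the next lemma, let $T\ge1$ be continuous, radial and nondecreasing on $\overline\Omega$. Let $w>0$ be measurable and bounded on bounded sets. Put
$$Kf(x)=\int_\Omega\min(T(x),T(y))\,f(y)\,w(y)\,dy,$$
and for $s<1$ define $\Phi$ by
$$\Phi(x)^{1-s}=1+\int_\Omega\min(T(x),T(y))^{1-s}\,T(y)^s\,w(y)\,dy .$$

**Lemma 3.** *In (a) and (b), suppose that $v$ is finite and $v\gtrsim1+K(v^s1_{\Omega_{2\rho}})$ on $\Omega_{2\rho}$. If $s<0$, suppose also that*
$$v(y)\lesssim v(x)\max\big(1,T(y)/T(x)\big).\tag{5}$$

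*(a) If $s>1$, then $\int Tw<\infty$.*

*(b) If $s<1$, then $\int T^sw<\infty$ and $v\gtrsim\Phi$ on $\Omega_{2\rho}$.*

*(c) Conversely, if $s<1$ and $\int T^sw<\infty$, then $1+K(\Phi^s)\asymp\Phi$ on $\Omega$. Moreover $\Phi$ is moderate if $T$ is.*

*Proof.* In (a) and (b) we may set $w=0$ outside $\Omega_{2\rho}$, since this changes $\Phi$ only by a bounded factor. Let $s\ge0$ and put
$$X(r)=1+\int_{|y|<r}Tv^sw,\qquad Y(r)=\int_{|y|>r}v^sw .$$
Then $v\gtrsim X$ and $v\gtrsim TY$. Hence, for a.e. $r$,
$$X^{-s}X'\gtrsim\int_{|y|=r}Tw,\qquad -Y^{-s}Y'\gtrsim\int_{|y|=r}T^sw .$$
For $s>1$, integrating the first inequality proves (a). For $0\le s<1$, integration gives $X^{1-s}\gtrsim1+\int_{|y|<r}Tw$ and $Y^{1-s}\gtrsim\int_{|y|>r}T^sw$, which proves (b). For $s<0$, inserting (5) into the hypothesis gives $v\gtrsim1+v^s(\Phi^{1-s}-1)$, which again proves (b).

For (c), write $\Phi^{1-s}=X_0+T^{1-s}Y_0$, where $X_0=1+\int_{\rho<|y|<r}Tw$ and $Y_0=\int_{|y|>r}T^sw$. Since $\Phi$ is nondecreasing and $\Phi/T$ is nonincreasing,
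$$X_0(y)^{\frac1{1-s}}\le\Phi(y)\le\Phi(x)\quad\text{if }|y|\le|x|,$$
$$T(y)Y_0(y)^{\frac1{1-s}}\le\Phi(y)\le\Phi(x)\frac{T(y)}{T(x)}\quad\text{if }|y|\ge|x|.$$
Substitute the lower bounds, and then the upper bounds, for $\Phi(y)$ in $1+K(\Phi^s)(x)$. The results are
$$1+(1-s)\big(X_0^{\frac1{1-s}}-1+TY_0^{\frac1{1-s}}\big)\asymp\Phi\qquad\text{and}\qquad1+\Phi-\Phi^s .$$
If $s\ge0$, the first is a lower bound for $1+K(\Phi^s)$, and the second is an upper bound not exceeding $\Phi$. If $s<0$, the first is an upper bound, and the second is a lower bound not smaller than $\Phi$. The two monotonicity properties also show that $\Phi$ is moderate if $T$ is. ∎

**Lemma 4.** *Let $m=|x|^{-2}+V_+$. Suppose $f\in C^2(\overline\Omega)$ is positive and $Lf\gtrsim mf$ outside a ball. Then there is a continuous $z\asymp f$ on $\overline\Omega$ with $Lz\gtrsim mz$ in all of $\Omega$. If $|x|^2V\to\infty$, such a $z$ exists for every continuous moderate $f$.*

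*Proof.* By (L2), $G1_{\Omega\cap B_R}\lesssim h\lesssim f$. Take $z=f+C\,G1_{\Omega\cap B_R}$ with $R$ and $C$ large.

For the last statement, fix a unit vector $e$ and a nonzero $0\le\omega\in C_c^\infty(1,2)$. The function $\tilde f(x)=\int f(s|x|e)\omega(s)\,ds$ satisfies $\tilde f\asymp f$ and $|\Delta\tilde f|\lesssim|x|^{-2}\tilde f$. So the first statement applies to $\tilde f$. ∎

## 3. Proof of Theorem 3

### Necessity and lower bounds

In this subsection we assume only that $m$ is moderate and $q\le1$. We first show that every solution satisfies
$$m\,u^{1-q}\gtrsim S(u^p)\gtrsim|x|^{\alpha-N}\quad\text{on }\Omega_{2\rho}.\tag{6}$$

Fix $x\in\Omega_{2\rho}$. Let $B$ be the ball with centre $x$ and radius $\frac14m(x)^{-1/2}\le|x|/4$. Let $\psi$ be the first Dirichlet eigenfunction of $-\Delta$ in $B$, normalised by $\psi(x)=\max\psi=1$. Then $L\psi\le Cm(x)\psi$ in $B$.

The function $u/\psi$ attains a positive minimum $k$ at some $y\in B$, and $u(y)\le k\le u(x)$. Apply Lemma 2 to $k\psi$, with $W=cS(u^p)$. This gives
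$$S(u^p)(y)\lesssim m(x)u(y)^{1-q}\le m(x)u(x)^{1-q}.$$
Since $S(u^p)$ is moderate, (6) follows.

For $q=1$, (6) gives $m\gtrsim|x|^{\alpha-N}$.

Now let $q<1$. Put
$$T=(|x|/\rho)^{N-\alpha},\qquad w=T^{-1-P}m^{-P},\qquad v=T\,S(u^p)\gtrsim1 .$$
For every $\phi\ge0$, the definitions give
$$T\,S\big((\phi/(Tm))^P\big)\asymp K(\phi^P).\tag{7}$$
By (6), $u^p\gtrsim(v/(Tm))^P$ on $\Omega_{2\rho}$. Hence $v\gtrsim1+K(v^P1_{\Omega_{2\rho}})$.

Apply Lemma 3 with $s=P$. If $P>1$, it gives the integral condition in (c). If $P<1$, it gives the integral condition in (d) and $v\gtrsim\Phi$. In both cases (6) yields the stated lower bound for $u$.

If $P=1$, we keep only the region $|x|<|y|<2|x|$ in $K$. Since $v$ is moderate, we obtain
$$m\gtrsim|x|^\alpha\qquad\text{when }p+q=1.\tag{8}$$

### Sufficiency

Lemma 4 gives $z\asymp|x|^{-k}$ with $Lz\gtrsim mz$, for any $k$. If $pk>N$, then $I(z^p)\lesssim|x|^{\alpha-N}$.

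(a) For large $k$ we have $I(z^p)z^{q-1}\lesssim|x|^{-2}\le m$. So a multiple of $z$ is a solution.

(b) Suppose $m\gtrsim|x|^{\alpha-N}$. For small $\varepsilon$, the function $z$ is a supersolution of $L-\varepsilon|x|^{\alpha-N}$. Thus $h_\varepsilon$ exists and $h_\varepsilon\lesssim z$. Consequently
$$Lh_\varepsilon=\varepsilon|x|^{\alpha-N}h_\varepsilon\gtrsim I(h_\varepsilon^p)h_\varepsilon .$$
Every solution of (C) is a supersolution of $L-\varepsilon|x|^{\alpha-N}$ for small $\varepsilon$. By (L2) it is $\gtrsim h_\varepsilon$ on $\Omega_{2\rho}$.

(c), (d) In case (c) set $\Phi=1$. In both cases $K(\Phi^P)\lesssim\Phi$. This follows from $\int Tw<\infty$ in (c), and from Lemma 3(c) in (d). The function $U=(\Phi/(Tm))^{1/(1-q)}$ is continuous and moderate. By (7),
$$I(U^p)\lesssim\Phi/T=mU^{1-q}.$$
Lemma 4 gives $z\asymp U$ with $Lz\gtrsim mz\gtrsim I(z^p)z^q$. ∎

## 4. Green estimates when $|V|\lesssim|x|^{-2}$

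By Harnack's inequality, $h$ and $H$ are moderate. By (L2), $H_0\asymp H$ on $\Omega_{2\rho}$. Put
$$T(x)=\max_{|y|=|x|}\frac{H(y)}{h(y)},\qquad \mathcal G(x,y)=h(x)h(y)\min(T(x),T(y)).$$
Then $T\ge1$ is continuous, $T\asymp H/h$, and $T$ is unbounded. By the maximum principle it is nondecreasing. Let $r_j=2^j\rho$ and $A_j=\{r_j<|x|\le2r_j\}$.

**Lemma 5.** *Uniformly in $j\ge0$, the function $g_j=G1_{A_j}$ satisfies*
$$g_j(x)\asymp\int_{A_j}\mathcal G(x,y)\,dy\quad\text{on }\Omega_{2\rho},$$
*and the upper bound holds on all of $\Omega$. Moreover $hH\gtrsim|x|^{2-N}$.*

*Proof.* For $j\le1$ the estimate follows from (L2). Let $j\ge2$. Put $a_j=\inf_{A_j}g_j$, and let $h_j,H_j$ be the values of $h,H$ at some point of $A_j$.

Test $Lg_j=1_{A_j}$ against a scaled cutoff supported in $A_j$. This gives $r_j^N\lesssim r_j^{-2}\int_{A_j}g_j$. By the weak Harnack inequality, $a_j\gtrsim r_j^2$. Harnack's inequality with a right-hand side then gives
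$$\sup_{A_j}g_j\lesssim a_j+r_j^2\lesssim a_j .$$
Hence $g_j\asymp a_j$ on $\overline{A_j}$. By (L2) and the maximum principle,
$$g_j\asymp a_j\,h/h_j\quad(|x|\ge r_j),\qquad g_j\asymp a_j\,H_0/H_j\quad(\rho<|x|\le r_j).$$
Since $G$ is symmetric,
$$a_j/H_j\asymp\int_{A_1}g_j=\int_{A_j}g_1\asymp r_j^Nh_j .$$
Thus $a_j\asymp r_j^Nh_jH_j$, which gives the estimate for $g_j$. Combined with $a_j\gtrsim r_j^2$, it also gives $hH\gtrsim|x|^{2-N}$. ∎

Summing over $j$, we obtain for every moderate $f$:
$$Gf\asymp\int_\Omega\mathcal G(\cdot,y)f(y)\,dy\ \text{ on }\Omega_{2\rho},\quad\text{with}\ \lesssim\ \text{on all of }\Omega.\tag{9}$$

## 5. Proof of Theorem 1

Put $F=I(h^p)h^q$.

**Sufficiency.** If (2) holds, then $z=h+GF\asymp h$ and $Lz=F\asymp I(z^p)z^q$. So there is a solution comparable to $h$. Every solution is $\gtrsim h$ on $\Omega_{2\rho}$ by (L2).

**Necessity.** Let $u$ be a solution. Then
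$$I(u^p)\gtrsim I(h^p1_{\Omega_{2\rho}})\gtrsim I(h^p),$$
because the omitted part of $I(h^p)$ is $O(|x|^{\alpha-N})$. Let $\Psi(s)=1-(1+s)^{1-q}$ and $z=h\Psi(u/h)$. Then $0<z\le h$, and Lemma 1(a) gives
$$Lz\ge(q-1)\,I(u^p)\Big(\frac{uh}{u+h}\Big)^q\gtrsim F1_{\Omega_{2\rho}}.$$
Hence $G(F1_{\Omega_{2\rho}})\lesssim h$. The rest of $F$ is bounded and has bounded support, so (2) follows from (L2).

**Equivalence with (3).** If $|V|\lesssim|x|^{-2}$, then $F$ is moderate or identically infinite. By (9) and monotone convergence, $\sup GF/h\asymp\int HF$.

If $V$ is radial, variation of constants gives
$$GF(x)=|\mathbb S^{N-1}|^{-1}h(x)\int_\Omega\min(t(x),t(y))\,h(y)F(y)\,dy .$$
Since $t\to\infty$, the ratio $GF/h$ is bounded exactly when $\int H_0F<\infty$. This is equivalent to (3). ∎

The sufficiency proof and the equivalence with (3) used only $p+q\ne1$. We need this remark in the next section.

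## 6. Proof of Theorem 2

### Growth of $h$ and $H$

Put $\tau'=\frac{N-2}2-\nu$. Let $\phi$ be the spherical mean of $h$ or of $H$; it is comparable to that function. Then $\Delta\phi=\tilde V\phi$, where $r^2\tilde V$ has the same limit as $|x|^2V$. So $\zeta=r\phi'/\phi+\frac{N-2}2$ satisfies
$$r\zeta'=\nu^2-\zeta^2+o(1).$$
Fix $\varepsilon>0$ and take $r$ large. The right side is at most $-c(1+\zeta^2)$ where $|\zeta|\ge\nu+\varepsilon$, and at least $c$ where $|\zeta|\le\nu-\varepsilon$. Since $\zeta$ does not blow up, it tends to $\nu$ or $-\nu$. Hence $r\phi'/\phi$ tends to $-\tau$ or $-\tau'$.

If $\nu=0$, the two values coincide. If $\nu>0$, then $|x|^{-(N-2)/2}$ is a supersolution near infinity, so by (L2) the limit for $h$ is $-\tau$. The bound $hH\gtrsim|x|^{2-N}$ then shows that the limit for $H$ is $-\tau'$. Consequently
$$h=|x|^{-\tau+o(1)},\qquad H=|x|^{-\tau'+o(1)}.\tag{10}$$

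For the mean $\phi$ of $h$ and any $\varepsilon>0$, the function $r^{\tau+\varepsilon}\phi$ eventually increases and $r^{\tau-\varepsilon}\phi$ eventually decreases. Since $I(h^p)\asymp S(h^p)$, it follows that
$$I(h^p)\asymp|x|^\alpha h^p\ \text{ if }\alpha<p\tau<N,\qquad I(h^p)=|x|^{\alpha-N+o(1)}\ \text{ if }p\tau\ge N.\tag{11}$$

### Necessity in (a)

Here $m\asymp|x|^{-2}$, so the necessity part of Section 3 applies.

If $q=1$, then (6) gives $\alpha\le N-2$. Equality is excluded, so (i) holds. Condition (ii) then follows from (10).

If $q<1$, both (8) and the condition in Theorem 3(d) fail. So $p+q>1$, and the condition in Theorem 3(c) is exactly (i).

It remains to prove (iii), and for $q<1$ to prove (ii) and $u\gtrsim U$. On $A_j$, $j\ge1$, put $u_*=\inf_{A_j}u$. By the weak Harnack inequality, $u_*$ is moderate and comparable to the mean of $u$ over $A_j$. Therefore
$$\int_{A_j}u^q\gtrsim|A_j|\,u_*^q,$$
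where for $q<0$ we use Jensen's inequality.

Let $v=u_*/h\gtrsim1$. Comparing $u$ with a multiple of $h$ outside a sphere gives $v(y)\lesssim v(x)$ for $|y|\le|x|$. Comparing $u$ with a multiple of $H_0$ inside a sphere gives $v(y)/T(y)\lesssim v(x)/T(x)$ for $|y|\ge|x|$. Thus (5) holds.

By (L2) and the symmetry of $G$, we have $\int_{A_i}u\gtrsim\int g_i\,S(u^p)\,u^q$. Lemma 5 now gives
$$v(x)\gtrsim1+\int_{\Omega_{2\rho}}\min(T(x),T(y))\,\big(h^{1+q}\,S(u^p)\,v^q\big)(y)\,dy .\tag{12}$$

Insert $S(u^p)\gtrsim|y|^\alpha h^pv^p$ into (12). Lemma 3(a), with $s=p+q>1$ and $w=h^{1+p+q}|y|^\alpha$, gives (iii).

For $q<1$, insert instead $S(u^p)\gtrsim|y|^{\alpha-N}$. Lemma 3(b), with $s=q$ and $w=h^{1+q}|y|^{\alpha-N}$, gives (ii) and $u\gtrsim h\Phi\asymp U$.

### Sufficiency in (a)

Put $d=N-\alpha-2$. Condition (i) gives $d>0$. It is also equivalent to $N(p+q-1)>p(\alpha+2)$, so $p+q>1$. By (iii) and (10), $(p+q-1)\tau\ge\alpha+2$. Since $q\le1$, this gives $p\tau>\alpha$. Also, by (10),
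$$Hh^q|y|^{\alpha-N}=|y|^{-N-d+(1-q)\tau+o(1)},\qquad hH^q|y|^{\alpha-N}=|y|^{-N-d+(1-q)\tau'+o(1)}.\tag{13}$$

*Case $(1-q)\tau<d$.* Then (3) holds. For $p\tau<N$ this follows from (11) and (iii). For $p\tau\ge N$ it follows from (11) and (13). By the remark ending Section 5, there is a solution $u\asymp h$. For $q<1$ we then have $h\le U\lesssim u$ on $\Omega_{2\rho}$, so $u\asymp U$ there.

*Case $(1-q)\tau\ge d$.* Here $q<1$, and (ii) forces $(1-q)\tau'\le d$. By (13), both terms in $U^{1-q}$ are at most $|x|^{-d+o(1)}$. When $(1-q)\tau'=d$, this uses that the tail integral is bounded, by (ii).

By (i), $U^p\lesssim|x|^{-N-\varepsilon}$ for some $\varepsilon>0$. Hence $I(U^p)\lesssim|x|^{\alpha-N}$. By (9) and Lemma 3(c),
$$z:=h+G(|x|^{\alpha-N}U^q)\asymp h\,\big(1+K(\Phi^q)\big)\asymp U .$$
This also holds for $|x|\le2\rho$, where all three functions are comparable to $1$. Therefore $Lz=|x|^{\alpha-N}U^q\gtrsim I(z^p)z^q$.

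### Part (b)

A solution satisfies $Lu\gtrsim|x|^{-2}u$. So for all small $\varepsilon>0$ it is a supersolution, near infinity, of the Hardy operator with $\nu^2-\varepsilon$ in place of $\nu^2$. Sharpness of Hardy's constant forces $\nu>0$. Then (L2) for that operator gives $u\gtrsim|x|^{-\tau+\delta}$ for some $\delta>0$.

By (6), $S(u^p)\lesssim|x|^{-2}=|x|^{\alpha-N}$. Hence $\int u^p<\infty$, and so $p\tau>N$.

Conversely, let $0<\delta<\min(2\nu,\tau-N/p)$ and $f=|x|^{-\tau+\delta}$. Then
$$Lf=\big(\delta(2\nu-\delta)+o(1)\big)|x|^{-2}f,\qquad I(f^p)\lesssim|x|^{-2}.$$
Lemma 4 yields a solution comparable to $f$. ∎

## 7. Proof of Theorem 4

Positive multiples of solutions are now solutions. For a sufficiently regular $w>0$, the function $w^{1/p}$ solves (C) exactly when
$$\frac{Iw}{w}+D[w]\le\kappa|x|^b,\qquad D[w]:=\frac{\Delta w^{1/p}}{w^{1/p}}=\frac1p\Delta\log w+\frac1{p^2}|\nabla\log w|^2 .\tag{14}$$
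Let $\Lambda(\rho)$ be the infimum of those $\kappa$ for which (C) is solvable. Solvability persists when $\kappa$ or $\rho$ increases. In particular $\Lambda$ is nonincreasing.

### Step 1. Finiteness and asymptotics of $\Lambda$

By [MV, §7.4], solvability implies
$$\int|\nabla\varphi|^2+\kappa\int|x|^b\varphi^2\ge\int\varphi\,I\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).$$
Testing with $\varphi(\cdot/\rho)$, where $\varphi\in C_c^\infty(\Omega_1)$, gives $\liminf_{\rho\to\infty}\rho^{b-\alpha}\Lambda(\rho)\ge\mathcal N_b$.

For the upper bound, work on $\Omega_1$ and fix $k>\mathcal N_b$. The operator $|x|^{-b}I$ is self-adjoint on $L^2(\Omega_1,|x|^bdx)$, has a positive kernel, and has norm $\mathcal N_b$. The Neumann series gives a positive radial $w_0$ with
$$w_0=|x|^{-N-b}+k^{-1}|x|^{-b}Iw_0 .$$
Let $A=\{r<|x|<2r\}$, $r\ge1$. Then
$$\int_AIw_0=\int w_0\,I1_A\lesssim|A|\,Sw_0(r),$$
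while $Iw_0\gtrsim Sw_0(r)$ on $A$. So the mean of $w_0$ on $A$ is at most a constant times its essential infimum there.

Take $0<\varepsilon<1$ and a nonzero $0\le\omega\in C_c^\infty(1,1+\varepsilon)$. Put $w(x)=\int w_0(sx)\omega(s)\,ds$. Then $w$ is smooth and radial, and the mean bound gives $r|w'|+r^2|w''|\lesssim w$. Hence $D[w]\le C|x|^{-2}$.

For $s\ge1$ we have $I(w_0(s\,\cdot))(x)\le s^{-\alpha}(Iw_0)(sx)$. Hence $Iw\le k(1+\varepsilon)^{b-\alpha}|x|^bw$. Inserting $w(\cdot/\rho)$ into (14) gives
$$\rho^{b-\alpha}\Lambda(\rho)\le k(1+\varepsilon)^{b-\alpha}+C\rho^{-2-\alpha},$$
with $C$ independent of $\rho$. Thus $\Lambda$ is finite and has the stated asymptotics.

### Step 2. The threshold is attained

If a solution $u$ exists, then a radial solution exists. To see this, enumerate a countable dense subgroup $\{R_i\}$ of $O(N)$. By Lemma 1(b), the functions $\min_{i\le n}u\circ R_i$ are solutions. They decrease with $n$ and are locally bounded away from zero. By Fatou's lemma their limit is a solution. It is invariant under a dense subgroup, hence radial.

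If $u$ is a positive radial supersolution of $L$, then $u/h$ is a positive concave function of $t\in(0,\infty)$. In particular
$$u/h\text{ is continuous and nondecreasing in }|x|.\tag{15}$$

Let $\kappa_n\downarrow\Lambda(\rho)$, and let $u_n$ be corresponding radial solutions. All $u_n$ are supersolutions of the operator $L$ with $\kappa=\kappa_1$; use its $h$ and $t$. Normalise $u_n/h=1$ at $t=1$. Concavity gives
$$\min(1,t)\le u_n/h\le\max(1,t),$$
and a subsequence converges locally uniformly. By Fatou's lemma the limit solves (C) with $\kappa=\Lambda(\rho)$, including the integrability requirements. By (8), $\Lambda(\rho)\ne0$. This proves (a).

### Step 3. Upper barriers

Let $b=\alpha$ and $\kappa\ge\sigma_*$. Let $\beta$ be as in (d). Fix
$$0<\delta<\min(N-\beta,\alpha+2),\qquad d=\sigma(\beta+\delta)-\kappa>0,$$
and put
$$w=|x|^{-\beta}\big(1-c(\rho/|x|)^\delta\big).$$
For $\gamma\in\{\beta,\beta+\delta\}$ and $|x|\ge\rho$,
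$$\int_{B_\rho}I_\alpha(x-y)|y|^{-\gamma}dy\asymp\rho^{N-\gamma}|x|^{\alpha-N},$$
with constants independent of $\rho$. So we can fix $c\in(0,\frac12)$, independent of $\rho$, such that $\int_{B_\rho}I_\alpha(x-y)w(y)\,dy\ge0$ on $\Omega$. By (4),
$$\frac{Iw}{w}\le\kappa|x|^\alpha-cd\,\rho^\delta|x|^{\alpha-\delta}.$$
Also $D[w]\le C|x|^{-2}$, with $C$ independent of $\rho$. Thus (14) holds wherever $cd\,\rho^\delta|x|^{\alpha+2-\delta}\ge C$.

This is true for all large $|x|$, and on all of $\Omega$ if $\rho$ is large. Taking $\kappa=\sigma_*$ gives $\Lambda(\rho)\le\sigma_*$ for large $\rho$. Part (a) gives $\Lambda\ge\sigma_*$ for every $\rho$. This proves the first assertion of (b).

If $b>\alpha$, take instead $w=(R+|x|)^{-(N-\alpha+b)}$. Scaling gives
$$Iw/w+D[w]\le CR^{\alpha-b}|x|^b+C|x|^{-2}\quad\text{for }|x|\ge R.$$
So (14) holds on $\Omega_R$ when $R$ is large.

In both cases $w\asymp|x|^{-\beta}$ on $\Omega$, and (14) holds on some $\Omega_R$, with $I$ taken over all of $\Omega$.

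Suppose that (C) is solvable, and let $u$ be a radial solution. By (15), $u$ is bounded on $\Omega\cap B_{2R}$. Choose $M$ with $Mw^{1/p}\ge u$ there. The function $\min(u,Mw^{1/p})$ satisfies (C) on $\Omega\cap B_{2R}$, where it equals $u$. It satisfies (C) on $\Omega_R$ by Lemma 1(b). So it is a solution, and it is $\lesssim|x|^{-\beta/p}$.

### Step 4. The lower bound in (d)

By (6), every solution satisfies $u^p\gtrsim|x|^{\alpha-N-b}$ on $\Omega_{2\rho}$. This settles the case $b>\alpha$.

Let $b=\alpha$, and keep $\beta,\delta,d$ from Step 3. Put $\ell(x)=\log\frac{|x|}{2\rho}$. For $0<\eta\le1$ let
$$f(\ell)=e^{-(1+\eta\ell)^2/2}.$$
On $[0,\infty)$ this function is decreasing and convex, with $|f'|\le(1+\ell)f$ and $|(\log f)''|\le1$. Define
$$\psi=(|x|^{-\beta}+|x|^{-\beta-\delta})\,f(\ell(x))\quad\text{for }|x|\ge2\rho,$$
and $\psi=0$ elsewhere. The constants below do not depend on $\eta$.

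Fix $x$ with $|x|\ge4\rho$, and write $\ell=\ell(x)$. By convexity,
$$f(\ell(y))\ge f(\ell)+|f'(\ell)|\log\frac{|x|}{|y|}\qquad\text{for }|y|\ge2\rho .$$
Multiply the right side by $I_\alpha(x-y)|y|^{-\gamma}$, where $\gamma\in\{\beta,\beta+\delta\}$. By (4) and its derivative in the exponent, the integral of this product over $\mathbb R^N$ is
$$\big(\sigma(\gamma)f(\ell)+\sigma'(\gamma)|f'(\ell)|\big)|x|^{\alpha-\gamma}\ge\sigma(\gamma)f(\ell)|x|^{\alpha-\gamma}.$$
Its integral over $B_{2\rho}$ is at most $C(1+\ell)^2f(\ell)|x|^{\alpha-N}$. Therefore
$$I\psi\ge\kappa|x|^\alpha\psi+f(\ell)\Big(d\,|x|^{\alpha-\beta-\delta}-C(1+\ell)^2|x|^{\alpha-N}\Big).$$
Also $|D[\psi]|\le C(1+\ell)^2|x|^{-2}$. Since $\beta+\delta<N$ and $\delta<\alpha+2$, there is $R\ge4\rho$, independent of $\eta$, such that
$$\frac{I\psi}{\psi}+D[\psi]>\kappa|x|^\alpha\quad\text{on }\Omega_R.\tag{16}$$

The function $\psi$ decays faster than every power, while $u^p\gtrsim|x|^{-N}$. So $u^p/\psi$ attains a positive minimum $k$ over $\{|x|\ge2\rho\}$, at some point $x_0$.

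If $|x_0|>R$, apply Lemma 2 to $(k\psi)^{1/p}$, with $W=kI\psi\le I(u^p)$. This gives $I\psi/\psi+D[\psi]\le\kappa|x|^\alpha$ at $x_0$, contradicting (16). Hence $|x_0|\le R$, and
$$k\ge\min_{2\rho\le|x|\le R}\frac{u^p}{|x|^{-\beta}+|x|^{-\beta-\delta}}>0 .$$
This bound is independent of $\eta$. Letting $\eta\to0$ in $u^p\ge k\psi$ gives $u^p\gtrsim|x|^{-\beta}$. Together with Step 3, this proves (d).

### Step 5. The case $b=\alpha$, $p\ge1$

Let $\kappa>\sigma_*$, and take a nonzero radial $0\le g\in C_c^\infty(\Omega)$. By the Stein–Weiss inequality, the functional
$$E(w)=\int_\Omega\Big(\tfrac1p|\nabla w|^2+\kappa|x|^\alpha w^2-w\,Iw-2gw\Big)$$
is strictly convex and coercive on $H^1_0(\Omega)\cap L^2(|x|^\alpha dx)$. Its unique minimiser $w$ is radial. It is nonnegative because $E(|w|)\le E(w)$. It solves
$$-\tfrac1p\Delta w+\kappa|x|^\alpha w=Iw+g,$$
so $w\in H^2_{\rm loc}\cap C^1$ and $w>0$.

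Since $p\ge1$, we have $D[w]\le\Delta w/(pw)$. Thus (14) holds. Hence $\Lambda(\rho)\le\sigma_*$ for every $\rho$, which completes (b).

### Step 6. Small $p$

Fix $\kappa$, $\rho$ and a ball $B\Subset\Omega\cap B_R$. Let $u$ be a radial solution. The eigenfunction argument for (6) gives a point $y\in B$ with
$$S(u^p)(y)\le Cu(y)^p,$$
where $C$ is independent of $u$ and $p$. By (15),
$$\int_{|z|>R}|z|^{\alpha-N}\Big(\frac{h(z)}{\sup_Bh}\Big)^pdz\le C .$$
The function $h$ does not depend on $p$. By Fatou's lemma, the left side tends to $\infty$ as $p\to0$. So for all small $p$ there is no solution, that is, $\Lambda(\rho)>\kappa$. This proves (c). ∎
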